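\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title{Symmetrization and persistent asymmetry for spatially homogeneous\\ parabolic equations in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bounded solutions of $u_t-\Delta u=f(t,u)$ in $\R^N$, $N\ge2$. When zero is stable, a single reflection inequality for the initial datum leaves three possibilities for a solution that does not spread: it vanishes, it becomes one-signed and radially symmetric, or it keeps both signs and splits. Neither a sign condition nor uniform spatial decay is assumed. We then show that the stability of zero cannot be dropped. For a smooth nonlinearity and a compactly supported nonnegative datum, a bounded, uniformly decaying solution can keep the shape of any prescribed convex body for all time, up to an arbitrarily small error. In particular, none of its limit profiles need have a hyperplane of symmetry.
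\end{abstract}

\section{Introduction}

This paper concerns the shape, for large times, of bounded solutions of
\begin{equation}\label{model}
u_t-\Delta u=f(t,u)\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_0\in C_0(\R^N).
\end{equation}
Here $N\ge2$, and $C_0(\R^N)$ is the space of continuous functions tending to zero at infinity, with the supremum norm $\|\cdot\|$. The limit profiles of $u$ form the set
\[
\omega(u):=\{z\in C_0(\R^N):\ \|u(\cdot,t_n)-z\|\to0\text{ for some }t_n\to\infty\}.
\]
We say that $u$ \emph{decays uniformly} if $\sup_{t\ge0}|u(x,t)|\to0$ as $|x|\to\infty$. In that case $\omega(u)$ is nonempty, compact, and attracts $u(\cdot,t)$. We call $u$ \emph{asymptotically signed and radial} if it decays uniformly and there are $\xi\in\R^N$ and $\iota\in\{1,-1\}$ such that, for every $z\in\omega(u)$, the function $\iota z$ is a positive, strictly decreasing function of $|x-\xi|$.

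The basic result in this setting is due to Pol\'a\v cik \cite{P05}. A bounded solution either tends to zero or becomes radially symmetric about a fixed center, provided that it is positive, that it decays uniformly, and that zero is a stable state. F\"oldes, Salda\~na and Weth \cite{FSW} replaced positivity by reflection inequalities for $u_0$ and kept the other two hypotheses. We show that the three hypotheses play different roles. Positivity and uniform decay can both be relaxed considerably, whereas without stability the conclusion can fail completely. Two particular cases illustrate this.

\begin{theo}\label{thm1}
Let $p>1$, and let $a,b$ be bounded and continuous with $\inf b>0$. Let $u$ be a solution of
\[
u_t-\Delta u+b(t)u=a(t)|u|^{p-1}u\quad\text{in }\R^N\times(0,\infty)
\]
that is bounded in $L^\infty\cap L^q$ for some $q<\infty$. Suppose that $u_0\in C_0(\R^N)$ satisfies $u_0(x_1,x')\ge u_0(-x_1,x')$ for $x_1>0$, with strict inequality somewhere. Then exactly one of the following holds:
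\begin{enumerate}
\item $\|u(\cdot,t)\|\to0$;
\item $u$ is asymptotically signed and radial;
\item $u$ splits: $\liminf_{t\to\infty}\|u^\pm(\cdot,t)\|>0$ for both signs, and no sequence of translates $u(\cdot+x_n,t_n)$ with $t_n\to\infty$ converges uniformly.
\end{enumerate}
\end{theo}

For this equation, \cite[Theorem 1.2]{FSW} obtains the second alternative when $u$ decays uniformly, $0\notin\omega(u)$, and $u_0^+$ and $u_0^-$ are supported in opposite cones. The cone condition provides an open set of admissible hyperplanes. Theorem~\ref{thm1} needs only one.

\begin{theo}\label{thm2}
For every $N\ge2$ there are a smooth function $f(t,u)$, with all derivatives bounded and $f(t,0)=0$, and a compactly supported $u_0\ge0$, with the following property. The solution of \eqref{model} is bounded and decays uniformly, every element of $\omega(u)$ is positive, and no element of $\omega(u)$ is symmetric with respect to any hyperplane.
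\end{theo}

As far as we know, this is the first example of its kind. Pol\'a\v cik and Yanagida \cite{PY} found solutions of a supercritical equation that have no fixed center of symmetry, but the profiles they approach are radial steady states. Rossi \cite{Ro} showed that spreading fronts need not become spherical, but there the asymmetry travels to infinity and the local limit is constant. For autonomous equations and compactly supported nonnegative data, Du and Pol\'a\v cik \cite{DP} proved local convergence to a constant or radial steady state under nondegeneracy conditions on $f$.

\subsection*{Main results}

For an open half-space $H$, let $\sigma_H$ be the reflection in $\partial H$. A function $z$ \emph{satisfies a reflection inequality in $H$} if $z\ge z\circ\sigma_H$ in $H$ and $z\not\equiv z\circ\sigma_H$.

\subsubsection*{Stable zero state}

We consider solutions $u\in C([0,\infty);C_0(\R^N))$ under the following assumptions.
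\begin{itemize}
\item[$(f_1)$] \emph{(Regularity)} $f$ and $f_u$ are continuous and $f(t,0)=0$. For $u$ in bounded sets, $f_u$ is bounded and uniformly continuous in $u$, uniformly in $t$.
\item[$(f_2)$] \emph{(Stability)} There are $\gamma,\eps_0>0$ such that $f_u(t,s)\le-\gamma$ for $t\ge0$ and $|s|\le2\eps_0$.
\item[$(U_1)$] \emph{(No spreading)} For every $\eps>0$, the measure of $\{|u(\cdot,t)|>\eps\}$ is bounded in $t$.
\item[$(U_2)$] \emph{(Boundedness)} $u\in L^\infty(\R^N\times(0,\infty))$.
\end{itemize}
Condition $(U_1)$ follows from uniform decay, and also from a bound in some $L^q$ with $q<\infty$. Our first result characterizes the solutions that symmetrize.

\begin{theo}\label{char}
Assume $(f_1)$, $(f_2)$, $(U_1)$, $(U_2)$, and that $\|u(\cdot,t)\|\not\to0$. The following are equivalent.
\begin{itemize}
\item[(a)] $u$ is asymptotically signed and radial.
\item[(b)] $\liminf_{t\to\infty}\min\{\|u^+(\cdot,t)\|,\|u^-(\cdot,t)\|\}=0$.
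\item[(c)] Some uniform limit of translates $u(\cdot+x_n,t_n)$, $t_n\to\infty$, satisfies a reflection inequality.
\end{itemize}
\end{theo}

The implication from (b) to (a) contains the semilinear case of the theorem in \cite{P05}, with uniform decay now part of the conclusion. For compactly supported nonnegative data, uniform decay was derived from an $L^q$ bound in \cite{BJP} and \cite[Lemma 1.9]{FSW}.

\begin{theo}\label{tri}
Assume $(f_1)$, $(f_2)$, $(U_1)$, $(U_2)$, and let $u_0$ satisfy a reflection inequality in some half-space $H$. Then exactly one of the three alternatives of Theorem~\ref{thm1} holds. In the second one, $\xi\in H$ if $\iota=1$, and $\xi\notin\overline H$ if $\iota=-1$.
\end{theo}

\begin{coro}\label{periodic}
Assume $(f_1)$ and $(f_2)$. A stationary or time-periodic solution with values in $C_0(\R^N)$ that satisfies a reflection inequality at some time has one sign and is radially symmetric.
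\end{coro}

The proofs compare the positive part of $u-u\circ\sigma_H$ with its negative part, which decays exponentially. This idea comes from \cite{P05}; see \cite{P07,SW} for bounded domains. The difficulty, which causes the second alternative in \cite[Theorem 1.5]{FSW}, is that the positive part might decay even faster. We exclude this with a spatial derivative of $u$, which almost solves the same linear equation and cannot decay. A connectedness argument in the space of half-spaces then takes the place of moving and rotating planes.

\subsubsection*{Without stability}

For a compact convex set $K$, put $K_\rho:=\{x:\operatorname{dist}(x,K)\le\rho\}$.

\begin{theo}\label{shape}
Let $K\subset\R^N$ be compact, convex and nonempty, and let $\delta>0$. There are $f\in C^\infty([0,\infty)\times\R)$, with all derivatives bounded, $f(t,0)=0$ and $f_u(t,0)\to0$, and a continuous compactly supported $u_0\ge0$, such that the solution of \eqref{model} is bounded, decays uniformly, and has the following property. Every $z\in\omega(u)$ is positive, and for each $\rho\ge0$ there is $c>0$ with
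\[
K_\rho\subset\{z\ge c\}\subset K_{\rho+\delta}.
\]
\end{theo}

A compactly supported $u_0\ge0$ satisfies a reflection inequality in every half-space containing its support. Hence $(f_2)$ cannot be omitted from Theorems~\ref{char} and \ref{tri}, from the theorem of \cite{P05}, or from \cite[Theorem 1.5]{FSW}.

The mechanism is a ratchet. Small radial displacements of the level sets obey a diffusion equation with a drift determined by the profile. A profile that oscillates in time can give this diffusion a net drift without changing its own mean shape, as in a Brownian motor \cite{Re}. We make the drift carry information from infinity toward the center faster than angular diffusion can erase it. The barriers are shifted profiles, in the spirit of Fife and McLeod \cite{FM}.

The nonlinearity in Theorem~\ref{shape} depends on time and is not periodic, so the theorem says nothing about autonomous or periodic equations. We also do not decide whether $(f_2)$ can be relaxed to $f_u\le0$ near zero, the condition of Li and Ni \cite{LN} for steady states. The condition $f_u(t,0)<0$ for all $t$ is not enough; see Section~\ref{ex}.

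\subsubsection*{Organization of the paper}

Section~\ref{aux} contains the linearization, a comparison lemma and a geometric lemma. Section~\ref{sym} proves the symmetry results. Section~\ref{stab}, which is independent of these, proves Theorems~\ref{thm2} and \ref{shape}. Section~\ref{ex} gives two further examples.

\section{Auxiliary lemmas}\label{aux}

In this section and the next we assume $(f_1)$, $(f_2)$, $(U_1)$ and $(U_2)$. Let $M\ge2\eps_0$ bound $|u|$, and let $L$ bound $|f_u|$ on $[0,\infty)\times[-M,M]$. Solutions of linear equations are bounded strong solutions, for which the maximum principle holds in $\R^N$ and in half-spaces.

\subsection{Regularity and propagation}

By standard parabolic estimates, there is $\Lambda>0$ with $|\nabla u|\le\Lambda$ for $t\ge1$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] If $u(\cdot,s)\le2\eps_0$, then $u(\cdot,t)\le2\eps_0e^{-\gamma(t-s)}$ for $t\ge s$. The same holds for $-u$.
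\item[(ii)] For each $T>0$ there is $R_T$ with the following property. If $s\le t\le s+T$ and $|u(x,t)|\ge2\eps_0$, then $|u(y,s)|\ge\eps_0$ for some $y$ with $|y-x|\le R_T$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $2\eps_0e^{-\gamma(t-s)}$ is a supersolution, which gives (i). Since $f(t,\eps_0)\le0$, the function $(u-\eps_0)^+$ is a subsolution of $v_t-\Delta v=Lv$. If it vanishes on $B_R(x)$ at time $s$, the heat kernel shows that it is less than $\eps_0$ at $(x,t)$, once $R$ is large in terms of $T$. The same applies to $-u$.
\end{proof}

\subsection{Linearization}

Let $\cH$ be the set of half-spaces $H=\{x\cdot e>\lambda\}$, with the topology of $\mathbb S^{N-1}\times\R$. Fix $H\in\cH$, write $\sigma=\sigma_H$ and $\rho(x)=x\cdot e-\lambda$, and set
\[
w=w_H:=u-u\circ\sigma,\qquad S:=u+u\circ\sigma,\qquad \zeta:=\partial_eS=\partial_eu-(\partial_eu)\circ\sigma .
\]
Both $w$ and $\zeta$ vanish on $\partial H$. We have $\cP w=0$, where
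\[
\cP v:=v_t-\Delta v-c\,v,\qquad c:=\int_0^1f_u\big(t,\tau u+(1-\tau)u\circ\sigma\big)\,d\tau,\qquad |c|\le L.
\]
Moreover,
\[
\cP\zeta=\big(f_u(t,u)-c\big)\partial_eu-\big(f_u(t,u\circ\sigma)-c\big)(\partial_eu)\circ\sigma .
\]
By $(f_1)$, for every $\eps>0$ there is therefore $B_\eps$, independent of $H$, such that
\begin{equation}\label{Pzeta}
|\cP\zeta|\le\eps+B_\eps|w|\qquad\text{for }t\ge1 .
\end{equation}

Fix $\kappa$ with $\kappa^2\ge3C_0$, where $C_0:=2(L+\gamma)$. Since $|S|+|w|=2\max\{|u|,|u\circ\sigma|\}$, the places where $u$ or its reflection is not small are described by
\[
\Omega(t):=\{x\in\overline H:\ |S|+|w|\ge2\eps_0\},\qquad G(t):=\{x\in H:\ |S|+|w|\ge4\eps_0,\ \rho(x)\ge1/\kappa\}.
\]
For $x,y\in\overline H$ we have $|x-y|\le|x-\sigma y|$. Thus Lemma~\ref{basic}(ii) gives
\begin{equation}\label{near}
\operatorname{dist}(x,\Omega(s))\le R_T\qquad\text{for }x\in G(t),\ s\le t\le s+T.
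\end{equation}

\subsection{Estimates for the linear equation}

If $v\ge0$ solves $\cP v=0$ in $H$ and vanishes on $\partial H$, comparison with the heat equation yields
\begin{equation}\label{heat}
v(x,s+\tau)\ge e^{-L\tau}\int_H(4\pi\tau)^{-N/2}e^{-|x-y|^2/4\tau}\big(1-e^{-\rho(x)\rho(y)/\tau}\big)v(y,s)\,dy .
\end{equation}

As in \cite{BN,P07,FSW}, we use a concave weight near the hyperplane. Let $\chi:=2-e^{-\kappa\rho}$, so that $1\le\chi\le2$ and $-\Delta\chi\ge0$ in $H$. At a point of $H\setminus G(t)$, either $c\le-\gamma$, or $\rho<1/\kappa$ and $-\Delta\chi\ge C_0$. Hence
\begin{equation}\label{chi}
-\Delta\chi-c\chi\ge\gamma\chi-C_0\mathbf 1_{G(t)}\qquad\text{in }H .
\end{equation}

\begin{lemma}\label{dom}
Let $\Theta\ge0$ solve $\cP\Theta=0$ in $H\times(t_1,t_2]$. Suppose that $\Theta(\cdot,t)\ge m(t)$ on $G(t)$, where $m$ is piecewise continuous and bounded away from zero. Let $v$ vanish on $\partial H$ and satisfy $|v(\cdot,t_1)|\le n$ and $|\cP v|\le\eps+B\Theta$, where $\eps,B\ge0$. Then $|v|\le A(t)\Theta+2E(t)$ in $H\times[t_1,t_2]$, where
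\[
E(t):=ne^{-\gamma(t-t_1)}+\frac\eps\gamma,\qquad A(t):=\int_{t_1}^t\Big(B+\frac{C_0E(s)}{m(s)}\Big)ds .
\]
\end{lemma}

\begin{proof}
By \eqref{chi},
\[
\cP(A\Theta+E\chi)\ge A'\Theta+(E'+\gamma E)\chi-C_0E\,\mathbf 1_{G(t)}\ge B\Theta+\eps .
\]
On the parabolic boundary, $A\Theta+E\chi\ge|v|$. The maximum principle gives the claim.
\end{proof}

\subsection{A geometric lemma}

For $z\in C_0(\R^N)$, consider the closed set $\cA_z:=\{H\in\cH:\ z\ge z\circ\sigma_H\text{ in }H\}$.

\begin{lemma}\label{geo}
Let $z\in C_0(\R^N)\setminus\{0\}$. There is a point $\xi$ that lies on every hyperplane of symmetry of $z$. Suppose that $\cA_z$ has nonempty interior and that $z\equiv z\circ\sigma_H$ for every boundary point $H$ of $\cA_z$. Then $z$ is a monotone function of $|x-\xi|$, and so does not change sign.
\end{lemma}

\begin{proof}
Let $\xi$ be the barycenter of the compactly supported function $(|z|-\|z\|/2)^+$. Every symmetry of $z$ fixes $\xi$.

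The sets $\cH_+:=\{H:\xi\in H\}$ and $\cH_-:=\{H:\xi\notin\overline H\}$ are connected and contain no boundary point of $\cA_z$. Their union is dense, so one of them meets $\cA_z$ and is therefore contained in it. As $\cA_z$ is closed, it also contains every $H$ with $\xi\in\partial H$. This family is invariant under passing to the opposite half-space, so $z$ is radially symmetric about $\xi$. Reflecting in the bisector of two points shows that $z$ is nonincreasing in $|x-\xi|$ if $\cH_+\subset\cA_z$, and nondecreasing if $\cH_-\subset\cA_z$.
\end{proof}

\section{Symmetry results}\label{sym}

\subsection{Persistence of approximate reflection inequalities}

\begin{prop}\label{persist}
For every $\eta>0$ there is $\mu>0$ with the following property. Let $H\in\cH$ and $t_0\ge1$ be such that
\begin{itemize}
\item[(i)] $w(\cdot,t_0)\ge-\mu$ in $H$;
\item[(ii)] every point of $\Omega(t_0)$ is within distance $1/\eta$ of a point $y\in H$ with $w(y,t_0)\ge\eta$.
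\end{itemize}
Then $w(\cdot,t)\ge-4e^L\mu\, e^{-\gamma(t-t_0-1)}$ in $H$ for all $t\ge t_0+1$.
\end{prop}

\begin{proof}
Let $\Theta$ and $v$ solve $\cP\Theta=\cP v=0$ in $H\times(t_0,\infty)$, vanish on $\partial H$, and equal $|w|$ and $w^-$, respectively, at time $t_0$. Then $|w|\le\Theta$ and $w=\Theta-2v$. Put $t_1:=t_0+1$. All constants below are independent of $H$ and $t_0$.

\emph{Step 1: a lower bound for bounded times.} The function $w(\cdot,t_0)$ is $2\Lambda$-Lipschitz and vanishes on $\partial H$. If $y$ is as in (ii), then $w(\cdot,t_0)\ge\eta/2$ on the ball of radius $\eta/4\Lambda$ about $y$, and this ball has distance at least $\eta/4\Lambda$ from $\partial H$. By \eqref{near} and \eqref{heat}, for each $T>0$ there is $m_{\eta,T}>0$ such that
\begin{equation}\label{early}
\Theta(\cdot,t)\ge m_{\eta,T}\quad\text{on }G(t),\qquad t_1\le t\le t_1+T .
\end{equation}

\emph{Step 2: an upper bound for $\zeta$ gives a lower bound for $\Theta$.} We claim that there are $\ell,c_1>0$, independent of $\eta$, such that for $t\ge t_1$ and $A\ge0$,
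\begin{equation}\label{step2}
|\zeta(\cdot,t)|\le A\Theta(\cdot,t)+\frac{\eps_0}{4\ell}\ \text{ in }H\quad\Longrightarrow\quad\Theta(\cdot,t+1)\ge\frac{c_1}{1+A}\ \text{ on }G(t+1).
\end{equation}
Let $x_0\in G(t+1)$. By \eqref{near} there is $y\in\Omega(t)$ with $|y-x_0|\le R_1$. Put $r:=\min\{1/2,\eps_0/6\Lambda\}$ and $B_*:=B_r(y+2re)$. On $B_*$ we have $\rho\ge r$ and, at time $t$, $|S|+|w|\ge\eps_0$.

By $(U_1)$, the measure of $Z:=\{|S(\cdot,t)|>\eps_0/2\}$ is bounded by a constant $V$. By Fubini's theorem, the points $x\in B_*$ with $x+[0,\ell]e\subset Z$ form a set of measure at most $V/\ell$. Choose $\ell$ with $V/\ell\le|B_*|/2$. For each of the remaining points $x\in B_*$, since $\zeta=\partial_eS$,
\[
|w(x,t)|+\int_0^\ell|\zeta(x+se,t)|\,ds\ge\frac{\eps_0}2 .
\]
Insert $|w|\le\Theta$ and the assumed bound for $\zeta$, and integrate over these points. With $Q:=B_*+[0,\ell]e$ we obtain
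\[
(1+A)\int_Q\Theta(\cdot,t)\ge\frac{\eps_0|B_*|}8 .
\]
The set $Q$ lies in $\{\rho\ge r\}$, within a fixed distance of $x_0$. So \eqref{heat} gives \eqref{step2}.

\emph{Step 3: $\Theta$ decays slowly, if at all.} Put
\[
E_*:=\min\Big\{\frac{\eps_0}{8\ell},\frac{c_1\gamma}{4C_0}\Big\},\qquad\eps:=\frac{\gamma E_*}2 .
\]
By \eqref{Pzeta}, Lemma~\ref{dom} applies to $\zeta$, with this $\eps$, $B=B_\eps$ and $n=2\Lambda$. Choose an integer $k_0\ge1$ such that $E(t)\le E_*$ for $t\ge t_1+k_0-1$.

We define the function $m$ inductively and write $a_k:=1+A(t_1+k)$. On $[t_1,t_1+k_0]$ take $m=m_{\eta,k_0}$, as \eqref{early} allows. Suppose that $m$ has been defined up to $t_1+k$, with $k\ge k_0$. Lemma~\ref{dom} gives
\[
|\zeta|\le(a_k-1)\Theta+2E_*\qquad\text{for }t_1+k-1\le t\le t_1+k .
\]
By \eqref{step2} we may take $m=c_1/a_k$ on $(t_1+k,t_1+k+1]$. Then
\[
a_{k+1}\le a_k+B+\frac{C_0E_*}{c_1}a_k\le\Big(1+\frac\gamma4\Big)a_k+B .
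\]
Hence $a_k\le C_\eta e^{\gamma k/4}$, and there is $c_\eta>0$ with
\begin{equation}\label{slow}
\Theta(\cdot,t)\ge c_\eta e^{-\gamma(t-t_1)/4}\quad\text{on }G(t),\qquad t\ge t_1 .
\end{equation}

\emph{Step 4: the negative part.} By (i), $0\le v(\cdot,t_1)\le n:=e^L\mu$. Apply Lemma~\ref{dom} to $v$, with $\eps=B=0$ and with $m$ given by \eqref{slow}. Then $A(t)\le4C_0n/(3\gamma c_\eta)$, which is at most $1/2$ if $\mu$ is small. Therefore $w=\Theta-2v\ge-4ne^{-\gamma(t-t_1)}$.
\end{proof}

Define
\[
\cA:=\{H\in\cH:\ \|w_H^-(\cdot,t)\|_{L^\infty(H)}\to0\text{ as }t\to\infty\}.
\]
Clearly $\cA\subset\cA_z$ for every $z\in\omega(u)$.

\begin{lemma}\label{open}
Let $z\in C_0(\R^N)$ satisfy a reflection inequality in $H$. There is $\vartheta>0$ such that, if $\|u(\cdot+x_0,t_0)-z\|<\vartheta$ for some $x_0$ and $t_0\ge1$, then $H+x_0$ is an interior point of $\cA$.
\end{lemma}

\begin{proof}
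The constants in Proposition~\ref{persist} are unchanged by translations, so we may take $x_0=0$. Choose $y\in H$ and $\eta>0$ such that $z(y)-z(\sigma_Hy)>2\eta$ and such that the ball of radius $1/2\eta$ about $y$ contains both $\{|z|\ge\eps_0/2\}$ and its mirror image. Let $\mu$ be given by Proposition~\ref{persist}. Since $z\in C_0(\R^N)$, the infimum of $z-z\circ\sigma_{H'}$ over $H'$ tends to zero as $H'\to H$. So, if $\vartheta$ is small, conditions (i) and (ii) hold for all $H'$ near $H$.
\end{proof}

\subsection{Proofs of the symmetry theorems}

In this subsection we assume that $\|u(\cdot,t)\|\not\to0$. By Lemma~\ref{basic}(i), $\|u(\cdot,t)\|>2\eps_0$ for all $t$.

\begin{lemma}\label{decay}
If condition {\rm(b)} of Theorem~\ref{char} holds, then $u$ decays uniformly and $\cA$ has nonempty interior.
\end{lemma}

\begin{proof}
Replacing $u$ by $-u$ if necessary and using Lemma~\ref{basic}(i), we may assume that $\|u^-(\cdot,t)\|\to0$. Let $\mu\le\eps_0/2$ correspond to $\eta=\eps_0/2$ in Proposition~\ref{persist}. Fix $t_0\ge1$ with $u(\cdot,t_0)\ge-\mu/2$, and then $R$ with $|u(\cdot,t_0)|\le\mu/2$ outside $B_R(0)$.

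If $H\supset B_R(0)$, then $w_H\ge u-\mu/2$ in $\overline H$ at time $t_0$. So (i) holds, and $w_H\ge\eta$ on $\Omega(t_0)$, which gives (ii). Thus all these half-spaces belong to $\cA$, with a common exponential bound.

Let $|x|\ge4R$ and $|y|\le|x|/2$. The half-space of points closer to $y$ than to $x$ contains $B_R(0)$. Hence
\[
u(y,t)\ge u(x,t)-Ce^{-\gamma t}\qquad\text{for }t\ge t_0+1 .
\]
If $u(x,t)\ge2\eps$ and $t$ is larger than some $T_\eps$, it follows that $u(\cdot,t)>\eps$ on $B_{|x|/2}(0)$. By $(U_1)$, this bounds $|x|$ in terms of $\eps$. Since $\|u^-(\cdot,t)\|\to0$, and $\{u(\cdot,t):t\le T\}$ is compact in $C_0(\R^N)$ for every $T$, uniform decay follows.
\end{proof}

\begin{lemma}\label{profile}
Suppose that $\cA$ has nonempty interior and that $u(\cdot+x_n,t_n)\to z$ uniformly, with $t_n\to\infty$. Then $z$ does not change sign. If $z\in\omega(u)$, then $z$ is a monotone function of the distance to some point.
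\end{lemma}

\begin{proof}
Note that $z\in C_0(\R^N)\setminus\{0\}$. Suppose first that $z\in\omega(u)$. By Lemma~\ref{open}, every $H\in\cA_z$ with $z\not\equiv z\circ\sigma_H$ is interior to $\cA$, hence to $\cA_z$. So Lemma~\ref{geo} applies. After a translation of $z$, this covers the case in which $(x_n)$ has a bounded subsequence.

Otherwise we may assume that $|x_n|\to\infty$ and $x_n/|x_n|\to e_*$. Since $\cA$ has interior points, it contains some $H=\{x\cdot e>\lambda\}$ with $e\cdot e_*\ne0$. For fixed $x$, the mirror image of $x+x_n$ recedes from $x_n$, so $w_H(x+x_n,t_n)\to z(x)$. For large $n$, the point $x+x_n$ lies in $H$ if $e\cdot e_*>0$, and outside $H$ if $e\cdot e_*<0$. Accordingly $z\ge0$ or $z\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
It is clear that (a) implies (c). If (c) holds, then $\cA$ has nonempty interior by Lemma~\ref{open}, and Lemma~\ref{profile} gives (b).

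Assume (b), say with $\|u^-(\cdot,t)\|\to0$. By Lemmas~\ref{decay} and \ref{profile}, $u$ decays uniformly, and each $z\in\omega(u)$ is nonzero and a nonincreasing function of $|x-\xi_z|$ for some $\xi_z$. Such a $z$ satisfies a reflection inequality in every $H$ that contains $\xi_z$. By Lemma~\ref{open}, these half-spaces lie in $\cA$.

Suppose that $\xi_{z'}\ne\xi_z$ for some $z'\in\omega(u)$. Choose $H$ with $\xi_z\in H$ and $\xi_{z'}\notin\overline H$. Then $H\in\cA\subset\cA_{z'}$, although $z'$ satisfies a reflection inequality in the opposite half-space. This is impossible, so all profiles have the same center $\xi$.

Finally, let $\xi\in H$ and $z=\lim u(\cdot,t_n)$. Along a subsequence, $u(\cdot,t_n-1)\to z'\in\omega(u)$. Apply \eqref{heat} with $\tau=1$ to the solution starting from $w_H^+(\cdot,t_n-1)$, and use $H\in\cA$. In the limit, $z-z\circ\sigma_H$ is bounded below in $H$ by an integral of $z'-z'\circ\sigma_H$ against a positive kernel, so it is positive. Hence $z$ is strictly decreasing in $|x-\xi|$, and therefore positive.
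\end{proof}

\begin{proof}[Proof of Theorem~\ref{tri}]
The alternatives exclude one another. Assume that the first fails. By \eqref{heat}, $u(\cdot,1)$ satisfies a reflection inequality in $H$. Lemma~\ref{open} with $z=u(\cdot,1)$ shows that $H$ is interior to $\cA$.

If some sequence of translates converges uniformly, then (b) holds by Lemma~\ref{profile}. So either (b) holds, which gives the second alternative by Theorem~\ref{char}, or the third alternative holds. In the second case $H$ is interior to $\cA_z$ for $z\in\omega(u)$. This interior is $\{H':\xi\in H'\}$ if $\iota=1$, and $\{H':\xi\notin\overline{H'}\}$ if $\iota=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1} and Corollary~\ref{periodic}]
For $f(t,u)=a(t)|u|^{p-1}u-b(t)u$ we have $f_u=pa(t)|u|^{p-1}-b(t)$, so $(f_1)$ and $(f_2)$ hold. The $L^q$ bound gives $(U_1)$, and Theorem~\ref{tri} applies. A periodic solution decays uniformly, and each of its time slices belongs to $\omega(u)$. So Corollary~\ref{periodic} follows from Theorem~\ref{char}.
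\end{proof}

\section{The stability assumption}\label{stab}

The notation of Sections~\ref{aux} and \ref{sym} is not used here. We reduce Theorem~\ref{shape} to a statement about radial functions: a radial solution can be displaced outward by a fixed distance $D$, and the displacement stays almost unchanged forever.

\begin{prop}\label{radial}
Let $D>0$ and $0<\delta<1$. There are a nonlinearity $f$ as in Theorem~\ref{shape}, a smooth function $\phi(t,r)\ge0$, nonincreasing in $r\ge0$, and a bounded continuous function $U(x,t)$, such that:
\begin{itemize}
\item[(i)] $\phi(t,|x|)$ is a bounded solution of the equation in \eqref{model}, and $\phi(0,\cdot)$ has compact support;
\item[(ii)] $U$ is a supersolution, $U(x,0)\ge\phi(0,(|x|-D)^+)$, and $U(x,t)\le\phi(t,|x|-D-\delta)$ for $|x|\ge D+2\delta$;
\item[(iii)] $\sup_t\phi(t,r)\to0$ as $r\to\infty$, and $\liminf_{t\to\infty}(\phi(t,r)-\phi(t,r'))>0$ whenever $0<r<r'$.
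\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorems~\ref{shape} and \ref{thm2}]
We prove Theorem~\ref{shape} with $3\delta$ in place of $\delta$, for $\delta<1$. Choose $D>\delta$ with $(\operatorname{diam}K)^2+(D-\delta)^2\le D^2$, and apply Proposition~\ref{radial}. Let $d(x):=\operatorname{dist}(x,K)$ and $u_0(x):=\phi(0,d(x))$. Comparison with $\phi(t,|x-k|)$ for $k\in K$ gives
\[
u(x,t)\ge\phi(t,d(x)).
\]

Now let $d(x)\ge3\delta$. Let $p$ be the point of $K$ nearest to $x$, and put $y:=p-(D-\delta)(x-p)/d(x)$. By convexity and the choice of $D$, we have $K\subset\overline{B_D(y)}$. Hence $d\ge(|\cdot-y|-D)^+$, so $u_0\le U(\cdot-y,0)$. By comparison, $u\le U(\cdot-y,\cdot)$, and in particular $u$ is bounded. Since $|x-y|=d(x)+D-\delta$, we obtain
\[
u(x,t)\le\phi(t,d(x)-2\delta)\qquad\text{if }d(x)\ge3\delta .
\]

By (iii), $u$ decays uniformly and its limit profiles are positive. Let $z=\lim u(\cdot,t_n)$ and $\rho\ge\delta$. Along a subsequence, $\phi(t_n,\rho)\to c>0$. The two bounds and (iii) give $K_\rho\subset\{z\ge c\}\subset K_{\rho+2\delta}$. For $\rho<\delta$ use the level that belongs to $\rho=\delta$.

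For Theorem~\ref{thm2}, let $K$ be a simplex with no hyperplane of symmetry. If $\delta$ is small, no set between $K$ and $K_\delta$ has such a hyperplane. Otherwise a sequence of these hyperplanes would converge, as $\delta\to0$, to a hyperplane of symmetry of $K$.
\end{proof}

\subsection{Radial displacements}

Put $b:=(N-1)(D+1)$.

\begin{lemma}\label{shift}
Let $\phi(t,|x|)$ be a smooth solution with $\phi_r\le0$. Let $\theta(t,r)$ be smooth, with $0\le\theta\le1$ and $q:=1+\theta_r\in(0,1]$. Put $E:=q^{-2}-1$, and define
\begin{equation}\label{Udef}
U(x,t):=\phi(t,r)\qquad\text{where}\quad|x|=r+D+\theta(t,r).
\end{equation}
Then
\[
U_t-\Delta U-f(t,U)\ge-\phi_r\Big(\frac{\theta_t}q+\frac{E_r}2-\frac b{r^2}\Big)-E\phi_{rr}.
\]
\end{lemma}

\begin{proof}
Regard $r$ as a function of $t$ and $\varrho=|x|$. Then $r_t=-\theta_t/q$, $r_\varrho=1/q$ and $r_{\varrho\varrho}=-q_r/q^3=E_r/2$. Since $f(t,\phi)=\phi_t-\phi_{rr}-\frac{N-1}r\phi_r$,
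\[
U_t-\Delta U-f(t,U)=-\phi_r\Big(\frac{\theta_t}q+\frac{E_r}2+\frac{N-1}{\varrho q}-\frac{N-1}r\Big)-E\phi_{rr}.
\]
Finally, $\frac1{\varrho q}-\frac1r\ge\frac1\varrho-\frac1r\ge-\frac{D+1}{r^2}$.
\end{proof}

Thus, writing $P=-\phi_r>0$, we want
\begin{equation}\label{star}
\frac{\theta_t}q+\frac{E_r}2+E\,\partial_r\log P\ge\frac b{r^2}.
\end{equation}
Where $E>0$, this is equivalent to
\begin{equation}\label{star2}
\partial_r\log(EP^2)\ge\frac2E\Big(\frac b{r^2}-\frac{\theta_t}q\Big).
\end{equation}
If $\theta_t=0$, then $EP^2$ must increase. We shall instead let $\theta$ oscillate in time so that the right-hand side of \eqref{star2} has negative mean in $r$ at every instant.

\subsection{A single cell}

\begin{lemma}\label{cell}
There are $\nu>0$ and smooth functions $h(\tau,y)$ and $\Xi(\tau,y)$ on $\R\times[0,1]$, $2\pi$-periodic in $\tau$, such that $|h_y|\le\frac12$ and
\[
\Xi_y\ge\frac{1-\nu h_\tau}{1-h_y}+1 .
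\]
Moreover, $h=0$ near $y=0$ and $y=1$, while $\Xi=2y$ near $y=0$ and $\Xi=2(y-1)$ near $y=1$.
\end{lemma}

\begin{proof}
Take $g\in C_c^\infty(0,1)\setminus\{0\}$ with $\int g=0$, and put $h:=a\,(g(y)\cos\tau+g'(y)\sin\tau)$. For all $\tau$ we have $\int_0^1h_\tau\,dy=0$ and $\int_0^1h_\tau h_y\,dy=a^2\int(g')^2$. Hence
\[
\int_0^1\frac{h_\tau}{1-h_y}\,dy=a^2\int_0^1(g')^2+O(a^3).
\]
Fix $a>0$ so small that this is bounded below by a positive constant and $|h_y|\le\frac12$. For large $\nu$, the function $\Gamma:=1+(1-\nu h_\tau)/(1-h_y)$ then satisfies $k(\tau):=-\int_0^1\Gamma\,dy\ge0$. Also $\Gamma=2$ near $y=0$ and $y=1$. Choose $g_1\in C_c^\infty(0,1)$ with $g_1\ge0$ and $\int g_1=1$, and set
\[
\Xi(\tau,y):=\int_0^y\big(\Gamma(\tau,y')+k(\tau)g_1(y')\big)\,dy'.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{radial}}

\emph{Step 1: a chain of cells.} For a large parameter $J$, put
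\[
s(r):=J+\log(r/\delta),\qquad\lambda(r):=\frac r{s^2},\qquad Y(r):=\frac{s^3-J^3}3,\qquad\text{so that }Y'=\frac1\lambda .
\]
For $j\ge-1$ define $r_j$ by $Y(r_j)=j$. Then $r_0=\delta$, and $r_*:=r_{-1}\in(\delta/2,\delta)$. On $[r_*,\infty)$ we have $s\ge J-1$, and $\lambda$ is increasing.

On the cell $[r_j,r_{j+1}]$ with $j\ge0$, evaluate $h$ and $\Xi$ at
\[
\tau=\nu t/\lambda(r_j)^2,\qquad y=Y(r)-j .
\]
On $[r_*,r_0]$ put $h=0$ and $\Xi=2Y$. By Lemma~\ref{cell}, this defines smooth functions of $t\ge0$ and $r\ge r_*$. Set
\[
\theta_0:=\frac bs+\frac b{s^4}\,h,\qquad q_0:=1+\partial_r\theta_0,\qquad E_0:=q_0^{-2}-1 .
\]
Let $o(1)$ denote quantities that tend to zero as $J\to\infty$, uniformly in $t$ and $r$. On each cell, $\lambda(r)/\lambda(r_j)=1+o(1)$. Therefore
\[
-\partial_r\theta_0=\frac b{rs^2}(1-h_y+o(1)),\qquad E_0=\frac{2b}{rs^2}(1-h_y+o(1)),\qquad\partial_t\theta_0=\frac b{r^2}(\nu h_\tau+o(1)).
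\]
Define
\[
P:=(rs^2)^{-3/2}E_0^{-1/2}e^{\Xi/2}.
\]
Then
\[
\lambda\,\partial_r\log(E_0P^2)=\Xi_y+o(1),\qquad\frac{2\lambda}{E_0}\Big(\frac b{r^2}-\frac{\partial_t\theta_0}{q_0}\Big)=\frac{1-\nu h_\tau}{1-h_y}+o(1).
\]
By Lemma~\ref{cell}, we can fix $J$ so large that $(\theta_0,P)$ satisfies \eqref{star2}, and that $0<\theta_0\le\delta/2$ and $\frac34\le q_0<1$.

\emph{Step 2: the center.} Let $\cB(\varrho):=\int_{\mathbb S^{N-1}}e^{\varrho\omega_1}d\omega$. The function $\cB(|x|)$ is smooth and satisfies $\Delta\cB=\cB$. Moreover $\log\cB$ is convex and increasing on $[0,\infty)$, $\cB'/\cB<1$, and $\cB''/\cB'\ge\cB'/\cB\to1$ as $\varrho\to\infty$.

On $[r_*,r_0]$, both $\theta_0$ and $P$ are independent of $t$. Choose $\kappa$ so large that
\begin{equation}\label{kappa}
\kappa\frac{\cB''}{\cB'}(\kappa r)\ge\partial_r\log P\quad\text{on }[r_*,r_0],\qquad\frac{\cB'}{\cB}(\kappa r_*)\ge q_0(r_*).
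\end{equation}
Fix $r'\in(r_*,r_0)$. We redefine $P$ on $(0,r_0)$, keeping it unchanged near $r_0$, by prescribing $\partial_r\log P$. For $r\le r'$ we take $\kappa(\cB''/\cB')(\kappa r)$, and on $[r',r_0]$ we take a smooth convex combination of this with the old value. By \eqref{kappa}, inequality \eqref{star} still holds for $(\theta_0,P)$ on $[r_*,\infty)$. Put
\[
\psi(t,r):=\int_r^\infty P(t,\varrho)\,d\varrho .
\]
For some constant $\alpha>0$ and some function $M(t)$,
\begin{equation}\label{top}
\psi(t,r)=M(t)-\alpha\cB(\kappa r)\qquad\text{for }r\le r'.
\end{equation}

We record some estimates. Say that a smooth function $v$ has \emph{order $k$} on a subset of $\{r\ge r_*\}$ if, for all $i,j\ge0$, there is $C$ with
\[
|\partial_t^i\partial_r^jv|\le Cs^Cr^{k-2i-j}\quad\text{on that set}.
\]
Orders add under multiplication. If $v$ has order $k$ and $|v|\ge r^k/(Cs^C)$, then $1/v$ has order $-k$.

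Each $r$-derivative of $h$ or $\Xi$ costs a factor $O(1/\lambda)$, and each $t$-derivative a factor $O(1/\lambda^2)$. The function $rs^2E_0$ has order $0$ and lies between two positive constants. Consequently
\begin{equation}\label{orders}
P\asymp\frac1{rs^2},\qquad\psi\asymp\frac1s,\qquad P\text{ has order }-1,\qquad\psi\text{ has order }0,
\end{equation}
and all derivatives of $M$ are bounded. Also
\begin{equation}\label{sharp}
|\partial_r\log P|+|\partial_r\theta_0|\le\frac C\lambda,\qquad|\partial_r^2\theta_0|+|\partial_t\theta_0|\le\frac C{\lambda^2}.
\end{equation}

\emph{Step 3: cutting off the displacement.} For a large $R_0>1$, let
\[
R(t):=R_0+(t+e)^{1/2}\log^3(t+e).
\]
Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
\theta(t,r):=\theta_1(t)+\vartheta\big(r/R(t)\big)\,\theta_0(t,r),\qquad\theta_1(t):=C_1\int_0^t\frac{dt'}{\lambda(R(t'))^2}.
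\]
For large $R_0$ we have $\frac12\le q\le1$, where $q$ and $E$ are associated with $\theta$ as in Lemma~\ref{shift}. We check \eqref{star} in three regions.

For $r_*\le r\le R(t)$ it holds by Step 2, since $\theta_1'\ge0$. For $R(t)\le r\le2R(t)$, note that $\partial_t\vartheta(r/R(t))\ge0$. By \eqref{sharp}, the left-hand side of \eqref{star} is at least $\theta_1'-C\lambda(R(t))^{-2}$ there, with $C$ independent of $R_0$ and $C_1$. For $r\ge2R(t)$ we have $E=0$, and the left-hand side equals $\theta_1'$. Since $\lambda(r)\le r$, the choice $C_1:=C+b$ gives \eqref{star} for all $r\ge r_*$.

As $t\to\infty$, $\lambda(R(t))^{-2}=O(t^{-1}\log^{-2}t)$. So $\theta_1$ is bounded, and $\sup\theta_1\to0$ as $R_0\to\infty$ by dominated convergence. We fix $R_0$ so that $\theta\le\delta$.

\emph{Step 4: the tail and the nonlinearity.} Let $v_0\in C_c^\infty(\R^N)$ be radial, nonnegative, and positive on $\{r\le2R(0)\}$, with $\partial_rv_0<0$ wherever $v_0>0$ and $r>0$. Let $v(t,r)$ be the solution of the heat equation with datum $v_0$. Then $v_r<0$ wherever $v>0$ and $r>0$. Put
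\[
V:=e^{A(t)}v,\qquad A(t):=A_0+\log^7(t+e).
\]
For large $t$ we have $v\ge\exp(-C\log^6t)$ on $\{r\le2R(t)\}$. Since $\psi$ is bounded, we can fix $A_0$ such that $V>2\psi$ for all $t\ge0$ and $r\le2R(t)$.

Let $m$ be smooth, concave and nondecreasing, with $m(z)=z$ for $z\le\frac12$ and $m(z)=1$ for $z\ge2$. Define
\[
\phi:=\psi\,m(V/\psi).
\]
Then $\phi\le\psi$ everywhere, $\phi=\psi$ for $r\le2R(t)$, and $\phi=V$ where $V\le\psi/2$. In particular $\phi(0,\cdot)$ has compact support, and (iii) follows from \eqref{orders} and \eqref{top}. With $z=V/\psi$,
\begin{equation}\label{phir}
\phi_r=(m-zm')\psi_r+m'V_r .
\end{equation}
The two coefficients are nonnegative and do not vanish together. So $\phi_r<0$ wherever $\phi>0$ and $r>0$, and we may define $f$ on the range of $\phi(t,\cdot)$ by
\[
f(t,\phi(t,r)):=\phi_t-\phi_{rr}-\frac{N-1}r\phi_r .
\]
By \eqref{top},
\begin{equation}\label{affine}
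f(t,u)=M'(t)+\kappa^2(M(t)-u)\qquad\text{for }u\ge\psi(t,r'),
\end{equation}
and we use this formula for all larger $u$. Where $\phi=V$ we have $f(t,u)=A'(t)u$, and we use this formula for $u\le0$.

For bounded $t$, the set $\{V\ge\psi/2\}$ is bounded, and $\phi\ge\psi/2$ on it. Hence $f(t,u)=A'(t)u$ for all small $|u|$, locally uniformly in $t$. So $f$ is smooth, $f(t,0)=0$, and $f_u(t,0)=A'(t)\to0$. We multiply $f$ by a cutoff in $u$ that equals $1$ on $[-1,\sup M+1]$. Now (i) holds.

It remains to bound the derivatives of $f$. This is clear where $f$ is given by one of the two affine formulas, and on bounded time intervals. Consider any region in $\{r\ge r_*\}$ where
\begin{equation}\label{good}
\phi\text{ has order }0\quad\text{and}\quad|\phi_r|\ge c/(rs^2).
\end{equation}
There $f(t,\phi(t,r))$ has order $-2$. The derivatives $\partial_u$ and $\partial_t$ of $f$ correspond to the operators $\phi_r^{-1}\partial_r$ and $\partial_t-\phi_t\phi_r^{-1}\partial_r$, which do not raise the order. So every derivative of $f$ is $O(s^Cr^{-2})$, and hence bounded.

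By \eqref{orders}, condition \eqref{good} holds where $\phi=\psi$. We are left with the set $\{\psi/2\le V\le2\psi\}$ for large $t$. On it $r>2R(t)\ge\sqrt t$. The Gaussian upper bound for $v$, together with $\psi\asymp1/s$, gives $r\le C\sqrt t\log^4t$. The heat kernel formula reads
\[
\log V=A(t)-\frac N2\log(4\pi t)-\frac{r^2}{4t}+\log F\Big(\frac rt,\frac1t\Big),\qquad F(a_1,a_2):=\int_{\R^N}e^{a_1y_1/2-a_2|y|^2/4}v_0(y)\,dy,
\]
where $F$ is smooth and positive. It follows that $\log V$ has order $0$ on this set, and that
\[
-\partial_r\log V=\frac r{2t}+O\Big(\frac1t\Big)\ge\frac cr .
\]
Since $V\asymp\psi$ there, $V$, $V/\psi$ and $\phi$ have order $0$, and \eqref{phir} gives $|\phi_r|\ge c/(rs^2)$. This proves \eqref{good}.

\emph{Step 5: the supersolution.} Let $\varrho_*(t):=r_*+D+\theta(t,r_*)$. This function is nondecreasing and takes values in $(r_*+D,D+2\delta)$.

For $|x|\ge\varrho_*(t)$, define $U$ by \eqref{Udef}. We have $\phi=\psi$ for $r\le2R(t)$, and $E=0$ for $r\ge2R(t)$. So Lemma~\ref{shift} and \eqref{star} show that $U$ is a supersolution in this region. Since $0\le\theta\le\delta$, both inequalities in (ii) hold there.

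For $|x|\le\varrho_*(t)$, put
\[
U(x,t):=M(t)-\alpha\,\frac{\cB(\kappa r_*)}{\cB(\kappa\varrho_*(t))}\,\cB(\kappa|x|).
\]
Its values lie in $[\psi(t,r_*),M(t)]$, where \eqref{affine} applies. It is a supersolution because $\varrho_*$ is nondecreasing. The inequality $U(x,0)\ge\phi(0,(|x|-D)^+)$ follows from \eqref{top}, from $\varrho_*\ge r_*+D$, and from the convexity and monotonicity of $\log\cB$.

The two definitions agree on $|x|=\varrho_*(t)$. On the inner side of this sphere, the radial derivative of $U$ is at least $-\alpha\kappa\cB(\kappa r_*)$. On the outer side it equals $-\alpha\kappa\cB'(\kappa r_*)/q_0(r_*)$, which is at most $-\alpha\kappa\cB(\kappa r_*)$ by \eqref{kappa}. So the radial derivative jumps downward, and $U$ is a bounded weak supersolution in all of $\R^N\times(0,\infty)$. This proves (ii). \qed

\section{Examples}\label{ex}

\subsection{Example 1: a negative linearization at zero is not enough}

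If we give up the compact support of $u_0$, we can take $\phi=\psi$ and $\theta=\theta_0$ in the construction above, and omit the cutoff and the tail. By the estimate following \eqref{good}, $f$ and all its derivatives then tend to zero as $u\downarrow0$, uniformly in $t$. So $f$ extends smoothly by zero to $u\le0$, and the conclusions of Theorem~\ref{shape} about $\omega(u)$ hold for a positive datum in $C_0(\R^N)$.

The function $\tilde u:=(1+e^{-t})u$ has the same limit profiles. It solves \eqref{model} with the smooth nonlinearity
\[
\tilde f(t,\tilde u)=(1+e^{-t})f\Big(t,\frac{\tilde u}{1+e^{-t}}\Big)-\frac{\tilde u}{1+e^t},
\]
for which $\tilde f_u(t,0)<0$ for all $t$. The uniformity in $(f_2)$ is therefore needed.

\subsection{Example 2: odd solutions}

Let $f$ be odd in $u$ and satisfy $(f_1)$ and $(f_2)$. Let $u_0\not\equiv0$ be odd in $x_1$ and nonnegative for $x_1>0$. Then $u_0$ satisfies a reflection inequality, and the solution remains odd, so the second alternative of Theorem~\ref{tri} is impossible. Hence such a solution, if it is bounded and does not spread, either tends to zero or splits. In particular, it cannot decay uniformly unless it tends to zero.

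\end{document}
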